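\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DY}{Y^\diamond}
\newcommand{\DU}{U^\diamond}
\newcommand{\dy}{y^\diamond}
\newcommand{\du}{u^\diamond}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\Sb}{\overline S}
\newcommand{\Wh}{\widehat W_0}
\newcommand{\Kh}{\widehat K}
\newcommand{\cU}{\mathcal U}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Part}[1]{\vspace{1cm}\centerline{\Large\bf #1}\medskip}

\title{Twin semigroups and perturbations of infinite rank}
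\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Twin semigroups allow one to study a delay equation on a state space that contains the fundamental solution. The perturbation theorems of Diekmann and Verduyn Lunel for these semigroups require finite rank. We show that this requirement cannot simply be deleted from the abstract theorems, but that it can be removed on the spaces of bounded Borel functions and of measures. In Part I we prove that twin semigroups on these spaces are automatically jointly measurable. In Part II we determine exactly which spaces can take the place of $\R^n$ in a bounded perturbation on an arbitrary norming dual pair. In Part III we treat relatively bounded perturbations of any rank, under two conditions that turn out to be necessary once forcing is allowed, and we cover neutral and renewal equations in infinite dimension.
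\end{abstract}

\section{Introduction}

A delay equation defines a semigroup by translation along its solutions. If the state space is to contain the fundamental solution, this semigroup cannot be strongly continuous. Diekmann and Verduyn Lunel \cite{DVL}, building on work of Kunze \cite{Kun11}, therefore work with a \emph{twin semigroup} on a norming dual pair $(Y,\DY)$ and interpret integrals by pairing. A change of the equation then becomes a perturbation of the generator $C_0$. Retarded equations lead to $C_0+B$ and neutral equations to $(I+P)C_0$.

The main results of \cite{DVL}, Theorems 6.1, 10.1 and 10.2, give conditions under which these operators again generate twin semigroups. They make topological assumptions about the pair, and they require that $B$ and $P$ factor through $\R^n$. As pointed out in \cite[Sections 1 and 13]{DVL}, this leaves out abstract delay equations, as well as population models with a continuum of states at birth.

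Can one do without $\R^n$? For the abstract theorems as they stand the answer is no, see Examples \ref{ex:bounded} and \ref{ex:relative}. The aim of this paper is to establish what is true instead.
\begin{itemize}
\item[--] On \emph{every} norming dual pair, $C_0+B$ generates a twin semigroup whenever the twin operator $B$ is weakly compact. In fact we characterize the spaces that can replace $\R^n$ on all pairs (Theorem \ref{thm:bounded}).
\item[--] Under the assumptions on the pair made in \cite[Theorems 10.1 and 10.2]{DVL}, one can replace $\R^n$ by any separable Banach space paired with its dual (Corollary \ref{cor:separable}).
\item[--] On pairs of bounded Borel functions and measures, which include those used for delay equations in \cite{DVL}, no restriction on the rank remains. \emph{Every} twin operator $B$ is allowed. So is every $P$ for which the step response has bounded variation and the associated renewal equation is well posed on a short interval (Corollary \ref{cor:standard}).
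\item[--] For right continuous step responses these two conditions are necessary as well as sufficient if the conclusion is to persist under forcing (Theorem \ref{thm:converse}).
\end{itemize}

The difficulty is that an integrand such as $\pa{\dy S_0(t-\tau)}{BS_0(\tau)y}$ pairs two functions that are only weakly measurable. It need not be measurable, and when it is, the integral need not define an operator on either space. In Part II we replace both functions by Bochner integrable versions. On spaces of measures this is impossible, and there we use a theorem of Souslin to derive joint measurability from the semigroup property.

The algebra of our construction is not new. For strongly continuous semigroups, step responses of bounded semivariation were used by Diekmann, Gyllenberg and Thieme \cite{DGT}, and the corresponding multiplicative perturbations were studied in \cite{DS,PS}. The feedback formula of Section \ref{sec:main} is that of linear systems theory \cite{Wei}. Without strong continuity, perturbations of infinite rank have been treated for bi-continuous semigroups \cite{BF} and for strong Feller semigroups \cite{Kun13,KK}. These results rest on continuity or smoothing properties that translation of bounded Borel functions lacks. Janssens \cite{Jan} treats abstract retarded equations on continuous functions by sun-star calculus. Verduyn Lunel \cite{VL} extends twin semigroup theory to time-dependent perturbations. We are not aware of an earlier extension to infinite rank.

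\Part{Part I: Twin semigroups}

\section{Norming dual pairs and standard pairs}

All spaces are real. A \emph{norming dual pair} $(Y,\DY)$ consists of two Banach spaces and a bilinear form $\pa{\dy}{y}$ that embeds each of them isometrically in the dual of the other. The word ``weakly'' refers to the topology that one member induces on the other. Weakly convergent sequences are bounded. Integrals of $Y$-valued functions are defined by pairing, so it has to be proved that they belong to $Y$. A product of pairs carries the maximum norm on one side and the sum norm on the other.

If $(U,\DU)$ is a second pair, a bounded operator $L:U\to Y$ is called \emph{twin} if $\dy L:=\dy\circ L$ belongs to $\DU$ for all $\dy\in\DY$. Products and norm limits of twin operators are twin.

A \emph{twin semigroup} is an exponentially bounded semigroup $\{S(t)\}_{t\ge0}$ of twin operators such that all functions $t\mapsto\dy S(t)y$ are (Borel) measurable and
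\[\Sb(\la)=\int_0^\infty e^{-\la t}S(t)\,dt\]
is a twin operator for large real $\la$. By \cite[Proposition 5.2]{Kun11} this agrees with \cite[Definition 2.1]{DVL}. Throughout, a bar denotes the Laplace transform, and $\la$ is large and often suppressed. The \emph{generator} is the possibly multi-valued operator $C$ with $(\la-C)^{-1}=\Sb(\la)$. Its counterpart on $\DY$ is written $\dy\mapsto\dy C$. Sums and products are those of relations, so that $(I+P)Cy=\{z+Pz\mid z\in Cy\}$.

We use two basic facts. First, $\int_0^tS(\tau)\,d\tau$ is a twin operator \cite[Theorem 5.8]{Kun11}. Second,
\begin{equation}\label{eq:smooth}
S(t)\Sb(\la)=\Sb(\la)S(t)=e^{\la t}\int_t^\infty e^{-\la\tau}S(\tau)\,d\tau
\end{equation}
is norm continuous in $t$. So orbits that start in the domain of the generator, on either side, are continuous and are determined for \emph{every} $t$ by their Laplace transform.

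The topological assumptions of \cite{DVL} are built from the conditions
\begin{itemize}
\item[(C)] $Y$ is weakly sequentially complete;
\item[(M)] every weakly sequentially continuous linear functional on $Y$ belongs to $\DY$.
\end{itemize}
Theorem 10.2 of \cite{DVL} assumes both for $(Y,\DY)$ and Theorem 10.1 assumes both for $(\DY,Y)$. Theorem 6.1 assumes that the pair is \emph{suitable for twin perturbation}. This means that (C) holds for $(Y,\DY)$ or (M) for $(\DY,Y)$, and likewise with the two spaces interchanged.

Let $\Om$ be a standard Borel space and $Z$ a separable Banach space. Recall that a $Z$-valued function is Borel as soon as its compositions with all $z^*\in Z^*$ are. Let $B(\Om;Z)$ be the space of bounded Borel functions with the supremum norm, and put $B(\Om)=B(\Om;\R)$. A sequence \emph{bp-converges} if it is bounded and converges pointwise in the norm of $Z$.

\begin{definition}
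A \emph{standard pair} consists of $U=B(\Om;Z)$ and the space $\DU$ of bp-continuous linear functionals on $U$.
\end{definition}

The space $\DU$ is closed in $U^*$ and contains the evaluations $u\mapsto\pa{z^*}{u(\om)}$, so the pair is norming. If $Z=\R^n$ then $\DU$ is the space of $\R^n$-valued measures. If $\Om$ is a point, the pair is $(Z,Z^*)$.

Call a subset of $U$ \emph{total} if no proper bp-closed subspace contains it. By Dynkin's theorem and approximation by simple functions, the functions $1_Az$ are total when $z$ runs through $Z$ and $A$ through a generating $\pi$-system containing $\Om$. By the Borel isomorphism theorem we may take $\Om$ compact metric. Then the separable space $C(\Om;Z)$ is total.

\begin{lemma}\label{lem:standard}
Let $(U,\DU)$ be a standard pair.
\begin{itemize}
\item[(i)] Restriction is an isometry of $\DU$ onto $C(\Om;Z)^*$.
\item[(ii)] With the $\sigma$-algebra generated by $U$, the space $\DU$ is standard Borel.
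\item[(iii)] Condition {\rm(M)} holds. So does {\rm(C)} if $Z$ is weakly sequentially complete.
\item[(iv)] If $f\in B([a,b]\times\Om;Z)$, then $t\mapsto\pa{\du}{f(t)}$ is Borel, and $\int_a^bf(t)\,dt$ belongs to $U$ and can be computed pointwise.
\item[(v)] If $(Y,\DY)$ satisfies {\rm(M)}, a bounded operator $L:Y\to U$ is twin as soon as all functionals $y\mapsto\pa{z^*}{(Ly)(\om)}$ belong to $\DY$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a form of Singer's theorem, and we use the device of \cite{Hen}. Let $\Delta$ be the unit ball of $Z^*$ with the weak$^*$ topology. Since $C(\Om;Z)$ embeds isometrically in $C(\Om\times\Delta)$, every $\ell\in C(\Om;Z)^*$ has the form
\begin{equation}\label{eq:rep}
\ell(u)=\int_{\Om\times\Delta}\pa{z^*}{u(\om)}\,m(d\om,dz^*)
\end{equation}
with a signed measure $m$ of norm $\|\ell\|$. This formula gives a bp-continuous extension to $U$ of the same norm, and by totality there is no other. This proves (i).

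By totality the $\sigma$-algebra in (ii) is generated by $C(\Om;Z)$. The closed balls are therefore measurable and carry the Borel structure of their compact metrizable weak$^*$ topology. This gives (ii). Part (iv) follows from \eqref{eq:rep} and Fubini's theorem.

By \eqref{eq:rep} and dominated convergence, a sequence converges weakly in $U$ if and only if it is bounded and converges weakly in $Z$ at each point. This yields (iii) and (v).
\end{proof}

\section{Joint measurability}

The definition of a twin semigroup asks for measurability in $t$ only, and it involves no continuity from which more could be deduced in the usual way. Nevertheless we have

\begin{theorem}\label{thm:joint}
Let $(Y,\DY)$ be a standard pair with $Y=B(E;Z)$. An exponentially bounded semigroup of twin operators is a twin semigroup if and only if $(t,x)\mapsto(S(t)y)(x)$ is Borel on $[0,\infty)\times E$ for every $y\in Y$.
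\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:standard}(iv), dominated convergence and (M). So let $\{S(t)\}$ be a twin semigroup and fix $\la$. We claim that for $\nu\in\DY$
\begin{equation}\label{eq:kernel}
\nu\Sb=0\quad\Longrightarrow\quad\nu S(r)=0\ \text{ for all }r>0.
\end{equation}
Indeed, if $\nu\Sb=0$ then \eqref{eq:smooth} shows that, for each $y$, we have $\nu S(\tau)y=0$ for almost all $\tau$. Letting $y$ run through a countable dense subset of $C(E;Z)$, we find $\nu S(\tau)=0$ for almost all $\tau$. Now choose such a $\tau<r$ and apply $S(r-\tau)$.

Give $\DY$ the Borel structure of Lemma \ref{lem:standard}(ii), for which twin operators are Borel maps. Fix $z^*\in Z^*$ and let $e_x\in\DY$ be the functional $y\mapsto\pa{z^*}{y(x)}$. The map $G(t,x)=e_xS(t)\Sb$ is Borel, since $\pa{G(t,x)}{y}$ is Borel in $x$ and continuous in $t$. Fix $r>0$. For $t\ge r$ and $\rho\in\DY$, \eqref{eq:kernel} gives
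\[\rho=e_xS(t)\quad\Longleftrightarrow\quad\exists\,\nu\in\DY:\ \ \nu\Sb=G(t-r,x)\ \text{ and }\ \rho=\nu S(r).\]
So the graph of $(t,x)\mapsto e_xS(t)$ over $[r,\infty)\times E$ is the projection of a Borel set, that is, it is analytic. By Souslin's theorem, a map between standard Borel spaces with an analytic graph is Borel \cite[Theorem 14.12]{Kec}. Since $r$ and $z^*$ are arbitrary and $S(0)=I$, the proof is complete.
\end{proof}

\Part{Part II: Bounded perturbations}

\section{Perturbation on an arbitrary norming dual pair}\label{sec:bounded}

Let $\{S_0(t)\}$ be a twin semigroup with generator $C_0$ and let $B$ be twin. The inclusion $y\in(\la-C_0-B)\eta$ means that $\eta=\Sb_0(y+B\eta)$. Hence
\begin{equation}\label{eq:neumann}
(\la-C_0-B)^{-1}=(I-\Sb_0B)^{-1}\Sb_0=\Sb_0(I-B\Sb_0)^{-1}.
\end{equation}
This is a twin operator with, on both sides, the same range as $\Sb_0$. The question is whether it is the Laplace transform of a twin semigroup.

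Let $(U,\DU)$ be any norming dual pair. By a \emph{Pettis function} we mean a locally bounded, weakly Borel $U$-valued function on an interval whose integrals over compact subintervals belong to $U$. Two functions $f_1,f_2$ are \emph{equivalent} if, for each $\du$, we have $\pa{\du}{f_1}=\pa{\du}{f_2}$ almost everywhere.

\begin{definition}
The member $U$ of the pair has the \emph{Bochner property} if every Pettis function $[0,1]\to U$ is equivalent to a Bochner integrable function.
\end{definition}

Such a Bochner version is almost everywhere the derivative of the primitive. So it is unique and obeys the same bound as the given function. The property holds if $U$ is separable, since then $\DU$ generates the Borel $\sigma$-algebra of $U$. It also holds if $U$ has the Radon--Nikodym property, in particular if $U$ is reflexive \cite{DU}, since the primitive is Lipschitz.

\begin{theorem}\label{thm:bounded}
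For a norming dual pair $(U,\DU)$ the following are equivalent.
\begin{itemize}
\item[(a)] Both $U$ and $\DU$ have the Bochner property.
\item[(b)] For every twin semigroup $\{S_0(t)\}$ on any norming dual pair $(Y,\DY)$, and all twin operators $p:U\to Y$ and $Q:Y\to U$, the operator $C_0+pQ$ generates a twin semigroup.
\end{itemize}
\end{theorem}

We first give an auxiliary result. For scalar $f$ the approximation argument is in \cite[Section 4]{Kun11}.

\begin{lemma}\label{lem:conv}
Let $L(t)=L_1S_0(t)L_2:U\to V$, where $L_1$ and $L_2$ are twin. Let $f$ and $g$ be locally Bochner integrable with values in $U$ and $V^\diamond$. Then
\[(L*f)(t)=\int_0^tL(t-\tau)f(\tau)\,d\tau,\qquad(g*L)(t)=\int_0^tg(t-\tau)L(\tau)\,d\tau\]
are continuous functions with values in $V$ and $V^\diamond$, and $g*(L*f)=(g*L)*f$.
\end{lemma}

\begin{proof}
For step functions the first assertion holds because $\int_0^tS_0(\tau)\,d\tau$ is twin, and the second is the associativity of scalar convolution. On a bounded interval $\|L*f\|_\infty\le c\|f\|_{L^1}$ and $\|g*L\|_\infty\le c\|g\|_{L^1}$, where the values are taken in $V^{\diamond*}$ and $U^*$. Step functions are dense in $L^1$, and each member of a pair is closed in the dual of the other. So $L*f$ takes values in $V$ and $g*L$, which acts on $U$, takes values in $\DU$.\footnote{Thus ``with values in $V$ and $V^\diamond$'' is to be read as follows: $L*f$ is $V$-valued, while the $V^\diamond$-valued function $g$ is carried to the $\DU$-valued function $g*L$.} The identity passes to the limit as well.
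\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Assume (a) and put $k(t)=QS_0(t)p$. Given $y$ and $\dy$, let $v_0$ and $w_0$ be the Bochner versions of the Pettis functions $QS_0(\cdot)y$ and $\dy S_0(\cdot)p$. By successive approximation, the renewal equations
\[v=v_0+k*v,\qquad w=w_0+w*k\]
have unique locally essentially bounded, strongly measurable solutions. On bounded intervals $\|v\|_\infty\le c\|y\|$. Define
\[S(t)y=S_0(t)y+(S_0p*v)(t).\]
By Lemma \ref{lem:conv} this is a locally bounded family of operators on $Y$, the functions $\dy S(\cdot)y$ are Borel, and $QS(\cdot)y$ is equivalent to $v$.

In the pairing with a strongly measurable function, a function may be replaced almost everywhere by an equivalent one, as approximation by simple functions shows. Hence
\[\dy(S_0p*v)=w_0*v=(w-w*k)*v=w*v_0=\pa{w*QS_0}{y}.\]
Since $w*QS_0$ takes values in $\DY$ and does not depend on $y$, the operator $S(t)$ is twin.

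The function $v(s+\cdot)$ solves the renewal equation with forcing function
\[t\mapsto v_0(s+t)+\bigl(k*1_{[0,s]}v\bigr)(s+t),\]
which is the Bochner version of $QS_0(\cdot)S(s)y$. By uniqueness, $v(s+\cdot)$ is the solution that belongs to $S(s)y$. Splitting the integral at $s$ we obtain
\[S(t+s)y=S_0(t)S(s)y+\bigl(S_0p*v(s+\cdot)\bigr)(t)=S(t)S(s)y.\]
So $S$, and with it $v$, is exponentially bounded. The Laplace transform of $S(\cdot)y$ is $\eta=\Sb_0y+\Sb_0p\bar v\in Y$, and $\bar v=Q\eta$. Thus $\Sb$ is given by \eqref{eq:neumann} with $B=pQ$, which proves (b).

Now assume (b). Formula \eqref{eq:neumann} is symmetric in the two sides, so (b) holds for $(\DU,U)$ too and it suffices to consider $U$.

Let $\mathcal P(U)$ be the Banach space of bounded Pettis functions $\R\to U$ with the supremum norm. Let $\mathcal A(U)$ be the space of measures $\sum_iu_i\delta_{x_i}+g\,dx$, with distinct $x_i\in\R$, Bochner integrable $g$ and finite norm $\sum\|u_i\|+\|g\|_{L^1}$. Integration makes $(\mathcal P(U),\mathcal A(\DU))$ a norming dual pair. Indeed, point masses norm the functions, and step functions modified at finitely many points norm the measures.

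Translation of functions to the left, and of measures to the right, is a twin semigroup on this pair. Its Laplace transform sends $f$ to the Lipschitz function $x\mapsto\int_0^\infty e^{-\la t}f(x+t)\,dt$, and it sends a measure to its convolution with $e^{-\la x}1_{x\ge0}$. The same holds with $U$ and $\DU$ interchanged. So translation defines a twin semigroup $\{S_0(t)\}$ on
\[Y=\mathcal P(U)\times\mathcal A(U),\qquad\DY=\mathcal A(\DU)\times\mathcal P(\DU).\]
The operators $Q(f,m)=f(0)$ and $pu=(0,u\delta_0)$ are twin, and $Q\Sb_0p=0$. By (b) and \eqref{eq:neumann} there is a twin semigroup with $\Sb=\Sb_0+\Sb_0pQ\Sb_0$.

Let $f$ be a Pettis function on $[0,1]$, extended by zero. Take $y=(f,0)$ and $\dy=(0,\ph\du)$ with $\ph\in C^1_c(\R)$. Then $\dy\Sb y=\bar\ph\,\pa{\du}{\bar f}$. As $\dy$ lies in the domain of the generator, we conclude that
\[\dy S(1)y=\int_0^1\ph(x)\pa{\du}{f(1-x)}\,dx.\]
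Write the second component of $S(1)y$ as $\sum u_i\delta_{x_i}+g\,dx$. Since $\ph$ is arbitrary, $\pa{\du}{g(x)}=\pa{\du}{f(1-x)}$ almost everywhere, for each $\du$. So $g(1-\cdot)$ is a Bochner version of $f$.
\end{proof}

\begin{corollary}\label{cor:wc}
On any norming dual pair, $C_0+B$ generates a twin semigroup for every twin operator $B$ that is weakly compact as an operator on the Banach space $Y$.
\end{corollary}

\begin{proof}
By \cite{DFJP}, $B=pQ$ with bounded operators $Q:Y\to U$ and $p:U\to Y$ and a reflexive space $U$. Passing to a quotient, we may assume that $p$ is injective. Take $\DU=U^*$, so that $p$ is twin. The functionals $\dy p$ separate the points of $U$, so by reflexivity they are norm dense in $U^*$. Since $(\dy p)Q=\dy B\in\DY$, the operator $Q$ is twin. Now apply Theorem \ref{thm:bounded}.
\end{proof}

In particular, the assumption in \cite[Theorem 6.1]{DVL} that the pair is suitable for twin perturbation is superfluous.

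\Part{Part III: Relatively bounded perturbations}

\section{Forcing functions with infinite dimensional range}\label{sec:forcing}

In this section and the next we assume that
\begin{itemize}
\item[--] $(Y,\DY)$ satisfies (M) and $\{S_0(t)\}$ is a twin semigroup with generator $C_0$;
\item[--] $(U,\DU)$ is a standard pair with $U=B(\Om;Z)$;
\item[--] $p,q:U\to Y$ and $Q:Y\to U$ are twin operators.
\end{itemize}
Define the \emph{step response} $W_0$ and the kernel $K$ by
\[W_0(t)=(S_0(t)-I)q+\int_0^tS_0(\tau)p\,d\tau,\qquad K(t)=QW_0(t).\]
Then
\begin{equation}\label{eq:step}
W_0(t+s)=W_0(t)+S_0(t)W_0(s).
\end{equation}
The twin operator $\Wh(\la):=\la\overline{W_0}(\la)=(\la\Sb_0-I)q+\Sb_0p$ stays bounded as $\la\to\infty$. We put $\Kh=Q\Wh$. Our first hypothesis is the counterpart of the bounded variation assumption in \cite{DVL}.
\begin{itemize}
\item[(H1)] For every $\dy$, the $\DU$-valued function $t\mapsto\dy W_0(t)$ has locally bounded variation in norm and is weakly right continuous on $(0,\infty)$.
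\end{itemize}
It holds automatically if $q=0$. By the uniform boundedness principle,
\[\beta(t)=\sup_{\|\dy\|\le1}\Var_{[0,t]}\dy W_0\]
is finite. It grows at most exponentially, since \eqref{eq:step} gives $\beta(t+1)\le\beta(t)+\|S_0(t)\|\beta(1)$.

The space of forcing functions $\cU_t=B([0,t]\times\Om;Z)$ is again the first member of a standard pair. We write $\ph\otimes u$ for $(\tau,\om)\mapsto\ph(\tau)u(\om)$ and put $h_{a,u}=1_{[a,\infty)}\otimes u$. The functions $h_{a,u}$ are total in $\cU_t$ when $a$ runs through any dense subset of $[0,t)$ that contains $0$. The next lemma gives a meaning to
\[\Phi_tf=\int_{[0,t]}W_0(d\tau)f(t-\tau).\]

\begin{lemma}\label{lem:Phi}
Assume {\rm(H1)}. For $t>0$ and $\dy\in\DY$ there is a unique $\dy\Phi_t\in\cU_t^\diamond$ such that
\begin{equation}\label{eq:Phi}
\dy\Phi_th_{a,u}=\dy W_0(t-a)u,\qquad0\le a<t,\quad u\in U.
\end{equation}
Its norm is at most $\Var_{[0,t]}\dy W_0$.
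\end{lemma}

\begin{proof}
For $f\in C([0,t]\times\Om;Z)$ the Riemann--Stieltjes integral $\int_0^t\pa{d(\dy W_0(\tau))}{f(t-\tau)}$ exists and obeys the stated bound. Extend this functional by Lemma \ref{lem:standard}(i). If $u$ is continuous, its value at $\ph\otimes u$ is the Lebesgue--Stieltjes integral
\begin{equation}\label{eq:LS}
\int_{[0,t]}\ph(t-\tau)\,d[\dy W_0(\tau)u],
\end{equation}
first for continuous $\ph$ and then for all bounded Borel $\ph$. This gives \eqref{eq:Phi} for continuous $u$. Both sides of \eqref{eq:Phi} are bp-continuous in $u$, so \eqref{eq:Phi}, and with it \eqref{eq:LS}, holds for all $u$. Uniqueness follows from totality.
\end{proof}

We need two regularity properties, which come for free in the cases of interest.
\begin{itemize}
\item[(H2)] For $f\in\cU_t$, the functional $\dy\mapsto\dy\Phi_tf$ is represented by an element $\Phi_tf$ of $Y$.
\item[(H3)] For $y\in Y$, the function $(\Psi y)(t,\om)=(QS_0(t)y)(\om)$ is Borel.
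\end{itemize}

\begin{lemma}\label{lem:auto}
Assume {\rm(H1)}. Condition {\rm(C)} implies {\rm(H2)}. If $\Om$ is a point, or if $(Y,\DY)$ is a standard pair, then {\rm(H3)} holds, and for $q=0$ so does {\rm(H2)}.
\end{lemma}

\begin{proof}
Under (C), the functions $f$ with $\Phi_tf\in Y$ form a bp-closed subspace, and it contains the $h_{a,u}$. Next note that for $q=0$
\[\dy\Phi_tf=\int_0^t\dy S_0(t-\tau)pf(\tau)\,d\tau\]
with a Borel integrand, since this is true for the $h_{a,u}$. If $\Om$ is a point, (H3) holds because $Z$ is separable, and (H2) for $q=0$ follows from Lemma \ref{lem:conv}.

Let $(Y,\DY)$ be standard. A twin operator between standard pairs, applied at each time, maps bounded jointly Borel functions to jointly Borel functions. Indeed, this is clear for the $h_{a,u}$ and persists under bp-limits. So (H3) follows from Theorem \ref{thm:joint}. In the same way $(\tau,x)\mapsto(S_0(t-\tau)pf(\tau))(x)$ is Borel for $f=h_{a,u}$, by Theorem \ref{thm:joint}, and hence for all $f$. Lemma \ref{lem:standard}(iv) now gives (H2) for $q=0$.
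\end{proof}

Put $\Phi_0=0$ and $(Ff)(t)=Q\Phi_tf$, so that $F$ is Stieltjes convolution with $K$. Functions are restricted to shorter time intervals without mention.

\begin{lemma}\label{lem:rules}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(i)] The operators $\Phi_t:\cU_t\to Y$, $\Psi:Y\to\cU_t$ and $F:\cU_t\to\cU_t$ are twin, and $\|F\|\le\sup_{\|\du\|\le1}\Var_{[0,t]}\du K$.
\item[(ii)] $\Phi_{t+s}f=S_0(t)\Phi_sf+\Phi_t\bigl(f(s+\cdot)\bigr)$ for $t,s\ge0$.
\item[(iii)] If $f$ is Borel and exponentially bounded on $[0,\infty)\times\Om$, then $t\mapsto\dy\Phi_tf$ is Borel with Laplace transform $\dy\Wh\bar f$.
\item[(iv)] With $e_\la(t)=e^{\la t}$ we have $\Phi_t(e_\la\otimes u)=(e^{\la t}-S_0(t))\Wh u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $(Fh_{a,u})(s)$ vanishes for $s<a$, is an element of $U$ for $s=a$, and equals $K(s-a)u$ for $s>a$. By (H3) it is jointly Borel. If $f_m\to f$ in the bp sense, then $(Ff_m)(s,\om)\to(Ff)(s,\om)$ weakly in $Z$. So $F$ maps $\cU_t$ into itself. The operator $\Phi_t$ is twin by construction, and $\Psi$ and $F$ are twin by Lemma \ref{lem:standard}(v). The estimate is Lemma \ref{lem:Phi} with $\dy=\du Q$.

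(ii) We may assume $t,s>0$. Both sides are twin operators acting on $f$. By \eqref{eq:step} and \eqref{eq:Phi} they agree on the total set of all $h_{a,u}$ with $a\in[0,t+s)$, $a\ne s$.

(iii) For $f=h_{a,u}$ the function is Borel and both expressions equal $\la^{-1}e^{-\la a}\dy\Wh u$. Since $\|\Phi_t\|\le\beta(t)$, dominated convergence extends the assertion to bounded $f$. Truncation in time then gives the general case.

(iv) Let $t>0$ and let $\mu$ be the Stieltjes measure of $\dy W_0(\cdot)u$. Then $\int_{[0,\infty)}e^{-\la\tau}d\mu=\dy\Wh u$, and \eqref{eq:step} gives $\int_{(t,\infty)}e^{\la(t-\tau)}d\mu=\dy S_0(t)\Wh u$. Now use \eqref{eq:LS}.
\end{proof}

\section{Perturbations of arbitrary rank}\label{sec:main}

Our last hypothesis says that the renewal equation is well posed for a short time.
\begin{itemize}
\item[(H4)] For some $\delta>0$, the operator $I-F$ has a twin inverse on $\cU_\delta$.
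\end{itemize}
By Lemma \ref{lem:rules}(i) and the Neumann series, it is enough that
\begin{equation}\label{eq:small}
\lim_{\delta\downarrow0}\ \sup_{\|\du\|\le1}\Var_{[0,\delta]}\du K<1.
\end{equation}
The limit is zero if $q=0$. It is also zero in the situation of \cite[Section 10]{DVL}, where $U=\R^n$ and $K$ is continuous at zero.

\begin{theorem}\label{thm:right}
Assume {\rm(H1)--(H4)}. For every $y\in Y$ the renewal equation
\begin{equation}\label{eq:RE}
v=\Psi y+Fv
\end{equation}
has a unique Borel solution on $[0,\infty)\times\Om$ that is bounded on bounded time intervals. The formula
\[S(t)y=S_0(t)y+\Phi_tv\]
defines a twin semigroup with $QS(t)y=v(t)$ and with generator
\begin{equation}\label{eq:C}
C=C_0(I+qQ)+pQ.
\end{equation}
If $p=0$, the generator on $\DY$ is $\dy\mapsto(\dy C_0)(I+qQ)$.
\end{theorem}

\begin{theorem}\label{thm:left}
Assume {\rm(H1)--(H4)} and $p=0$. Then $(I+qQ)C_0$ generates the twin semigroup
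\[S(t)y=S_0(t)y+\Phi_tv+qv(t),\qquad\text{where}\quad v=\Psi y-Qy+Fv.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:right}]
For any locally bounded Borel function $v$ put $y_s=S_0(s)y+\Phi_sv$. Lemma \ref{lem:rules}(ii) gives
\begin{equation}\label{eq:restart}
(\Psi y+Fv)(s+t)=\bigl(\Psi y_s+F(v(s+\cdot))\bigr)(t),\qquad s,t\ge0.
\end{equation}
So $v$ solves \eqref{eq:RE} if and only if $v(j\delta+\cdot)=(I-F)^{-1}\Psi y_{j\delta}$ on $[0,\delta]$ for $j=0,1,\dots$. This determines $v$ recursively. The recursion is consistent, because the two prescriptions for $v(j\delta)$ both give $Qy_{j\delta}$.

Equation \eqref{eq:RE} says that $v(t)=QS(t)y$. By \eqref{eq:restart} and uniqueness, $v(s+\cdot)$ is the solution that belongs to $S(s)y$. So Lemma \ref{lem:rules}(ii) yields $S(t+s)=S(t)S(s)$. For $t\le\delta$ the operators
\[S(t)=S_0(t)+\Phi_t(I-F)^{-1}\Psi\]
are twin and uniformly bounded. Hence all $S(t)$ are twin, and $S$ and $v$ are exponentially bounded. By Lemma \ref{lem:rules}(iii), $\dy S(\cdot)y$ is Borel and its Laplace transform is $\pa{\dy}{\eta}$ with $\eta=\Sb_0y+\Wh\bar v\in Y$. Taking $\dy=\du Q$ we find $\bar v=Q\eta$, so
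\begin{equation}\label{eq:res}
(I-\Wh Q)\eta=\Sb_0y.
\end{equation}

We claim that $I-\Wh Q$ has a twin left inverse for large $\la$. By Lemma \ref{lem:rules}(iv),
\[(I-F)(e_\la\otimes u)=e_\la\otimes(I-\Kh)u+\Psi\Wh u.\]
Apply the twin operator $\Gamma f=((I-F)^{-1}f)(\delta)$ to obtain
\[(e^{\la\delta}-\Gamma\Psi\Wh)u=\Gamma\bigl(e_\la\otimes(I-\Kh)u\bigr).\]
Since $\Wh$ stays bounded, the operator on the left has a twin inverse for large $\la$. So $I-\Kh$ has a twin left inverse $L$. Then $G=I+\Wh LQ$ satisfies $G(I-\Wh Q)=I$, which proves the claim.

It follows that $\Sb=G\Sb_0$ is twin, so $\{S(t)\}$ is a twin semigroup. Moreover $\eta=\Sb y$ is the only solution of \eqref{eq:res}. For $C$ as in \eqref{eq:C} we have
\begin{equation}\label{eq:alg}
\begin{aligned}
y\in(\la-C)\eta\ &\Longleftrightarrow\ \eta+qQ\eta=\Sb_0(y+\la qQ\eta+pQ\eta)\\
&\Longleftrightarrow\ (I-\Wh Q)\eta=\Sb_0y.
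\end{aligned}
\end{equation}
So $C$ is the generator.

Finally let $p=0$. Every $\dy$ has the form $w^\diamond(I-\Wh Q)$, namely with $w^\diamond=\dy G$. For any $w^\diamond$ and $\dy$ related in this way, \eqref{eq:res} gives
\[\dy\Sb=w^\diamond\Sb_0,\qquad\la\dy\Sb-\dy=(\la w^\diamond\Sb_0-w^\diamond)(I+qQ).\]
This identifies the graph of the generator on $\DY$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}]
We add a constant component to the state. Apply Theorem \ref{thm:right} on $Y\times U$ to the semigroup $S_0(t)\oplus I$ and the operators $u\mapsto(qu,0)$ and $(z,c)\mapsto Qz-c$. The operator $F$ is unchanged and all hypotheses carry over. We obtain the twin semigroup
\[\widetilde S(t)(z,c)=(S_0(t)z+\Phi_tv,\,c),\qquad v=\Psi z-c+Fv.\]
Define twin operators $\iota y=(y,Qy)$ and $J(z,c)=z+q(Qz-c)$. Then $J\iota=I$ and $S(t)=J\widetilde S(t)\iota$, and the generator of $\widetilde S$ is $\widetilde C\xi=C_0J\xi\times\{0\}$.

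Suppose $J(z,c)=0$, so that $z=-qu$ with $u=Qz-c$. Then $S_0(t)z+W_0(t)u=z$. Hence the constant function $v=u$ solves the renewal equation, and $(z,c)$ is fixed by $\widetilde S(t)$. As $I-\iota J$ maps into the kernel of $J$, it follows that $J\widetilde S(t)=S(t)J$. Therefore $\{S(t)\}$ is a semigroup. It inherits the other properties of a twin semigroup from $\widetilde S$, and $J(\la-\widetilde C)^{-1}=\Sb J$.

If $\zeta\in C_0\eta$, then $\iota\eta=(\la-\widetilde C)^{-1}(\la\iota\eta-(\zeta,0))$. Applying $J$ we get $\eta=\Sb(\la\eta-(I+qQ)\zeta)$. Conversely, let $\eta=\Sb y$ and $\xi=(\la-\widetilde C)^{-1}\iota y$. Then $J\xi=\eta$, and $\la\xi-\iota y=(\zeta,0)$ with $\zeta\in C_0\eta$. Applying $J$ we get $\la\eta-y=(I+qQ)\zeta$. So the generator is $(I+qQ)C_0$.
\end{proof}

Combining the two theorems with Lemma \ref{lem:auto} we arrive at the results announced in the introduction.

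\begin{corollary}\label{cor:separable}
Let $(Y,\DY)$ satisfy {\rm(C)} and {\rm(M)}. Let $P=qQ$ factor through $(Z,Z^*)$, where $Z$ is any separable Banach space. If {\rm(H1)} and {\rm(H4)} hold with $p=0$, then $(I+P)C_0$ and $C_0(I+P)$ generate twin semigroups.
\end{corollary}

For $Z=\R^n$ the first assertion contains \cite[Theorem 10.2]{DVL}. The second, read on $\DY$ and with the names of the two spaces interchanged, contains \cite[Theorem 10.1]{DVL}.

\begin{corollary}\label{cor:standard}
Let $\{S_0(t)\}$ be any twin semigroup on a standard pair.
\begin{itemize}
\item[(i)] For every twin operator $B$, the operator $C_0+B$ generates a twin semigroup that satisfies
\[S(t)=S_0(t)+\int_0^tS_0(t-\tau)BS(\tau)\,d\tau.\]
\item[(ii)] Suppose {\rm(C)} holds, as it does for $Y=B(E;\R^n)$. Let $P=qQ$ factor through any standard pair, for instance through $(Y,\DY)$ itself. If {\rm(H1)} and {\rm(H4)} hold with $p=0$, then $(I+P)C_0+B$ and $C_0(I+P)+B$ generate twin semigroups for every twin operator $B$.
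\end{itemize}
\end{corollary}

\begin{proof}
For (i) take $U=Y$, $q=0$, $p=I$ and $Q=B$ in Theorem \ref{thm:right}. For (ii) apply the two theorems and then (i).
\end{proof}

For scalar kernels that are \emph{assumed} to be jointly measurable, (i) amounts to the classical Dyson--Phillips expansion. It is Theorem \ref{thm:joint} that makes it available for all twin semigroups.

\section{NFDE and RE in infinite dimension}\label{sec:appl}

Let $U=B(\Om;Z)$ and $Y=B([-1,0]\times\Om;Z)$, and write $x_t(\theta)=x(t+\theta)$. Given twin operators $N,L:Y\to U$, put $Dy=y(0)-Ny$. We consider the neutral functional differential equation (NFDE) $\frac{d}{dt}Dx_t=Lx_t$ in the integrated form
\begin{equation}\label{eq:NFDE}
Dx_t=Dy+\int_0^tLx_\tau\,d\tau,\qquad x_0=y.
\end{equation}
Let $qu=1_{\{0\}}\otimes u$ and $(S_0(t)y)(\theta)=y(\min\{t+\theta,0\})$. By Theorem \ref{thm:joint} this is a twin semigroup.

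\begin{theorem}
Suppose that $Nq=0$ and that $\|N(1_{[-\delta,0]}y)\|\le\kappa\|y\|$ for all $y$, with some $\delta>0$ and $\kappa<1$. Then \eqref{eq:NFDE} has a unique locally bounded Borel solution, and $S(t)y=x_t$ is a twin semigroup with generator $(I+qN)C_0+qL$.
\end{theorem}

\begin{proof}
Take $Q=N$ and $p=0$. Then $W_0(t)u=1_{[-t,0)}\otimes u$, so (H1) holds with $\beta\le1$. By \eqref{eq:Phi}, $(\Phi_tf)(\theta)=1_{[-t,0)}(\theta)f(t+\theta)$. This gives (H2), and $\|F\|\le\kappa$ on $\cU_\delta$. Theorem \ref{thm:left} yields a twin semigroup $S_1$ with generator $(I+qN)C_0$. It translates along the extension of $y$ by $y(0)+v(t)$, and the equation for $v$ says that $DS_1(t)=D$.

Perturb $S_1$ by $qL$ according to Corollary \ref{cor:standard}(i):
\[S(t)y=S_1(t)y+\int_0^tS_1(t-\tau)qLS(\tau)y\,d\tau.\]
Now $(S_1(s)qu)(\theta)$ is zero for $s+\theta<0$ and equals $(S_1(s+\theta)qu)(0)$ otherwise. Hence $S(t)y=x_t$, where $x$ extends $y$ by $x(t)=(S(t)y)(0)$. Applying $D$ and using $Dq=I$ we obtain \eqref{eq:NFDE}.

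For $\epsilon\le\delta$, the supremum $m$ over $[0,\epsilon]$ of the difference of two solutions satisfies $m\le(\kappa+\epsilon\|L\|)m$. So $m=0$ for small $\epsilon$, and uniqueness follows step by step.
\end{proof}

Next consider a population whose members have a state at birth in a standard Borel space $\Om$. Let $\Lambda(\om;da,d\om')$ be a bounded kernel from $\Om$ to $(0,1]\times\Om$. It gives the expected number of offspring with birth state in $d\om'$ that an individual born in state $\om$ produces at ages in $da$. Assume that
\begin{equation}\label{eq:Lambda}
\sup_\om|\Lambda|\bigl(\om;(0,\delta]\times\Om\bigr)<1\quad\text{for some }\delta>0.
\end{equation}
The population state is a measure $\mu$ over age and birth state. So the state space is now $\DY$, with $Y=B([0,1)\times\Om)$. We extend elements of $Y$ by zero for ages $a\ge1$.

The births form a measure $b$ on $(0,\infty)\times\Om$ that solves the renewal equation (RE) $b=b_0+b*\Lambda$, where
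\begin{align*}
\int g\,db_0&=\iint_{a'>a}g(a'-a,\om')\,\Lambda(\om;da',d\om')\,\mu(da,d\om),\\
\int g\,d(b*\Lambda)&=\iint g(s+a,\om')\,\Lambda(\om;da,d\om')\,b(ds,d\om).
\end{align*}
By \eqref{eq:Lambda}, convolution with $\Lambda$ is a contraction for the weight $e^{-\la s}$. So $b$ is given by the generation expansion $\sum_{j\ge0}b_0*\Lambda^{j*}$, cf.\ \cite{DGMT}. With $(S_0(t)y)(a,\om)=y(a+t,\om)$, the population at time $t$ is defined by
\[\pa{\mu_t}{y}=\mu S_0(t)y+\int_{s\le t}y(t-s,\om)\,b(ds,d\om).\]

\begin{theorem}\label{thm:renewal}
Let $U=B(\Om)$, $Qy=y(0,\cdot)$ and
\[(qu)(a,\om)=-\int_{a'>a}u(\om')\,\Lambda(\om;da',d\om').\]
Then $\mu_t=\mu S(t)$ for a twin semigroup with generator $\mu\mapsto(\mu C_0)(I+qQ)$.
\end{theorem}

\begin{proof}
We have $(W_0(t)u)(a,\om)=\int_{a<a'\le a+t}u(\om')\,\Lambda(\om;da',d\om')$. So (H1) holds, and
\[(\Phi_tf)(a,\om)=\int_{a<a'\le a+t}f(t+a-a',\om')\,\Lambda(\om;da',d\om').\]
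This gives (H2), and \eqref{eq:Lambda} gives (H4). So Theorem \ref{thm:right} applies, with $v=\sum_jF^j\Psi y$ by the same weighted estimate. By Fubini's theorem, $\mu\Phi_tF^j\Psi y$ is the integral of $y(t-s,\om)$ over $s\le t$ with respect to $b_0*\Lambda^{j*}$. Summing over $j$ we get $\mu S(t)=\mu_t$.
\end{proof}

\section{The role of the assumptions}

We first prove a converse of Theorem \ref{thm:right}. Let $Y=B(E)$ and $U=B(\Om)$ belong to standard pairs. (Up to equivalent norms this includes $\R^n$-valued functions.) Let $S_0$, $p$, $q$ and $Q$ be as in Section \ref{sec:forcing}.

To incorporate forcing, we append to the state a function $f\in\cU_\infty=B([0,\infty)\times\Om)$ that is translated to the left. This extends $S_0$ to a twin semigroup on $Y\times\cU_\infty$, which again belongs to a standard pair. Form the operator \eqref{eq:C} on this space, with $p$ and $q$ mapping into the first factor. Call it $C^{\rm open}$ if $Q$ is replaced by $(y,f)\mapsto f(0)$, and $C^{\rm closed}$ if $Q$ is replaced by $\widetilde Q(y,f)=Qy+f(0)$.

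\begin{theorem}\label{thm:converse}
Suppose that all functions $\dy W_0(\cdot)u$ are right continuous on $[0,\infty)$. Then $C^{\rm open}$ generates a twin semigroup if and only if {\rm(H1)} holds. In that case $C^{\rm closed}$ generates a twin semigroup if and only if {\rm(H4)} holds.
\end{theorem}

\begin{proof}
The convolution operators of the two extended problems are $0$ and $F$. So sufficiency follows from Lemma \ref{lem:auto} and Theorem \ref{thm:right}.

For necessity, note that \eqref{eq:alg} is purely algebraic and needs no hypothesis. Let $\mathcal D$ be the span of the functions $\ph\otimes u$ with $\ph\in C^1_b$ vanishing near zero. For $f\in\mathcal D$ the element $(0,f)$ lies in the domain of both operators, so its orbit is continuous.

Suppose that $C^{\rm open}$ generates a twin semigroup, and let $H(t)f$ be the first component of the orbit of $(0,f)$. By \eqref{eq:alg} its Laplace transform is $\Wh\bar f$. So for $\ph\otimes u\in\mathcal D$
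\[\dy H(t)(\ph\otimes u)=\int_0^t\dy W_0(t-\tau)u\,\ph'(\tau)\,d\tau.\]
Let $\ph$ increase from $0$ to $1$ on $[a-\epsilon,a]$ and be constant elsewhere, and let $\epsilon\downarrow0$. Since $H(t)$ is twin, we get $H(t)h_{a,u}=W_0(t-a)u$ for $0<a\le t$. Hence, for $0=s_0<\dots<s_n<t$,
\[\Bigl\|\sum_i\bigl(W_0(s_i)-W_0(s_{i-1})\bigr)u_i\Bigr\|\le\|H(t)\|\max_i\|u_i\|.\]
Pairing with $\dy$ and taking the supremum over $\|u_i\|\le1$ we obtain (H1).

Now suppose that $C^{\rm closed}$ generates $\widetilde S$, and put $Gf=\widetilde Q\widetilde S(\cdot)(0,f)$. By Theorem \ref{thm:joint}, $G:\cU_\infty\to\cU_t$ is twin for each $t$, just as $\Psi$ is. By \eqref{eq:alg}, $(I-\Kh)\overline{Gf}=\bar f$. Moreover $I-\Kh$ is injective. Indeed, if $u=\Kh u$, then \eqref{eq:alg} gives $(\Wh u,0)=(\la-C^{\rm closed})^{-1}0=0$, and so $u=Q\Wh u=0$.

Let $\mathcal N$ be the space of locally bounded Borel functions that vanish at $t=0$. Let $\sigma_a$ be translation to the right by $a$, with extension by zero. Since $W_0$ has no jump at zero, Lemma \ref{lem:rules}(ii) shows that $F\sigma_a=\sigma_aF$. An element $g$ of $\mathcal N$ is norm continuous in $t$ if and only if $\sigma_ag\to g$ locally uniformly as $a\downarrow0$. So $F$ preserves continuity in $\mathcal N$.

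By Lemma \ref{lem:rules}(iii), $I-F$ is injective on the continuous, exponentially bounded elements of $\mathcal N$. For $f\in\mathcal D$ the function $Gf$ is such an element. Comparing Laplace transforms, and then using this injectivity, we find
\[(I-F)Gf=f,\qquad G\sigma_af=\sigma_aGf.\]
Both identities extend to the bp-closure of $\mathcal D$, which consists of the bounded elements of $\mathcal N$. The second shows that $Gf$ vanishes on $[0,a]$ if $f$ does. So $G$ extends to $\mathcal N$, where it satisfies the same identities and preserves continuity and exponential boundedness. The injectivity now gives $G(I-F)f=f$, first for $f\in\mathcal D$ and then, by taking bp-limits on bounded time intervals, for all $f\in\mathcal N$.

Thus $G$ is a twin inverse of $I-F$ on the functions in $\cU_2$ that vanish on $[0,1)$. The map $\sigma_1$ identifies $\cU_1$ with this space and commutes with $F$. So (H4) holds.
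\end{proof}

The next two examples show that some restriction on the spaces is unavoidable.

\begin{example}\label{ex:bounded}
\emph{Theorem 6.1 of \cite{DVL} fails for infinite rank.} In the notation of Section \ref{sec:bounded}, let $Y=B(\R)^2$ and $\DY=\mathcal A(\R)^2$, and let $S_0$ be translation. So $\DY$ consists of measures without singular continuous part.

Both spaces are weakly sequentially complete. For $Y$ this follows from dominated convergence. For $\DY$, the Vitali--Hahn--Saks theorem shows that a setwise limit of a bounded sequence of measures $\mu_m$ is a measure that is absolutely continuous with respect to $\sum2^{-m}|\mu_m|$. So the pair is suitable for twin perturbation.

Let $c:\R\to[0,1]$ be a nondecreasing function that maps Lebesgue measure on $[0,1]$ to the Cantor measure. The map $\psi(x)=x+c(x)$ does not decrease distances, so preimages of null sets are null. Hence $B(y_1,y_2)=(y_2\circ\psi,0)$ is twin.

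Suppose that $C_0+B$ generates a twin semigroup. Then $\Sb=\Sb_0+\Sb_0B\Sb_0$. For $\ph\in C^1_c(\R)$ the element $y=(0,\ph)$ lies in the domain. So, with $\dy=(\delta_0,0)$,
\[\dy S(1)y=\int_0^1\ph\bigl(\psi(\tau)+1-\tau\bigr)\,d\tau=\int_0^1\ph\bigl(1+c(\tau)\bigr)\,d\tau.\]
The second component of $\dy S(1)$ is therefore a translate of the Cantor measure, which is not in $\mathcal A(\R)$.
\end{example}

\begin{example}\label{ex:relative}
\emph{Theorems 10.1 and 10.2 of \cite{DVL} fail for infinite rank, even if $K=0$.} Let $E=[-1,0]\times\R$. Let $\DY_1$ consist of the measures $\mu$ on $E$ with $|\mu|([-1,0]\times A)=0$ for all Borel null sets $A$. Let $Y_1$ be the smallest weak$^*$ sequentially closed subspace of $(\DY_1)^*$ that contains the image of $B(E)$.

This norming dual pair satisfies (C). It also satisfies (M). Indeed, a sequentially continuous functional is given on $B(E)$ by a measure, this measure lies in $\DY_1$, and the two then agree on all of $Y_1$. The same argument gives (M) for $(U,\DU)=(L^\infty(\R),L^1(\R))$, which satisfies (C) as well. So $Y=Y_1\times U$ satisfies (C) and (M).

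The semigroup $y\mapsto y(\min\{t+\theta,0\},x)$ and its Laplace transform leave $\DY_1$ invariant. By taking sequential limits we obtain a twin semigroup $T_1$ on $(Y_1,\DY_1)$. Let $T_2$ be left translation on $U$, and put
\[S_0=T_1\oplus T_2,\qquad qu=(1_{\{0\}}\otimes u,\,0),\qquad Q(y_1,u)=u,\qquad P=qQ.\]
Then (H1) holds as in Section \ref{sec:appl}, and $K=0$.

Suppose that $(I+P)C_0$ generates a twin semigroup. Let $y=(0,\ph)$ with $\ph\in C^1_c(\R)$, an element of the domain. Substitution shows that $\Sb y=\Sb_0\bigl(y+q(\la\overline T_2-I)\ph\bigr)$. The first component of this element is
\[(\theta,x)\mapsto\int_0^\infty e^{-\la(r-\theta)}\bigl[\ph(x+r)-\ph(x)\bigr]\,dr.\]
Let $\mu\in\DY_1$ be the image of Lebesgue measure on $[0,1]$ under $s\mapsto(-s,s)$, and let $\dy=(\mu,0)$. Inverting the Laplace transform we find
\[\dy S(t)y=\int_0^{\min\{t,1\}}\bigl[\ph(t)-\ph(s)\bigr]\,ds.\]
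So the second component of $\dy S(1)$ has a point mass at $1$, whereas it should lie in $L^1$. Since $P^2=0$, the operator $C_0(I+P)$ is similar to $(I+P)C_0$ and is not a generator either.
\end{example}

\begin{remark}
(a) The inequality in \eqref{eq:small} has to be strict. On $Y=U=B(\mathbb N)$ take $S_0(t)=\mathrm{diag}(e^{-nt})$, $Q=I$, $p=0$ and $q=\mathrm{diag}(-1-n^{-1/2})$. The limit in \eqref{eq:small} equals $1$, and the perturbed operators have the eigenvalues $\sqrt n$.

(b) In contrast to Corollary \ref{cor:wc}, Theorem \ref{thm:right} needs (M) even for rank one. In Theorem \ref{thm:renewal} let $\Om$ be a point and $\Lambda$ the Cantor measure, and shrink $\DY$ to the measures without singular continuous part. Conditions (H1)--(H4) persist. A twin semigroup $S'$ on the smaller pair with the same generator would satisfy $\delta_0S'(t)=\delta_0S(t)$ for almost all $t$. But for $0<t<1$ the measure $\delta_0S(t)$ dominates a reflected copy of $\Lambda|_{(0,t]}$.
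\end{remark}

\section{Discussion}

In \cite{DVL} finite rank serves two purposes. It makes the renewal equation finite dimensional, and it reduces the variation-of-constants formula to the integration of scalar functions. The first can be replaced by (H4). The second is a real restriction, since a perturbation of infinite rank can produce measures that the pair does not contain. For bounded perturbations on an arbitrary pair, Theorem \ref{thm:bounded} says precisely which auxiliary spaces exclude this. A standard pair contains all measures, and there the only obstacle was measurability, which Theorem \ref{thm:joint} removes.

Some questions remain. We have not characterized the auxiliary pairs that are allowed in Corollary \ref{cor:separable}. They include $(Z,Z^*)$ for separable $Z$ and exclude $(L^\infty,L^1)$. Theorem \ref{thm:converse} concerns the forced equation, and we do not claim that (H1) and (H4) are necessary for an individual unforced operator to be a generator. Stability and nonlinear equations have not been considered here.

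\begin{thebibliography}{99}

\bibitem{BF} C. Budde and B. Farkas, A Desch--Schappacher perturbation theorem for bi-continuous semigroups, \emph{Math. Nachr.} 293 (2020).

\bibitem{DFJP} W.J. Davis, T. Figiel, W.B. Johnson and A. Pe\l czy\'nski, Factoring weakly compact operators, \emph{J. Funct. Anal.} 17 (1974), 311--327.

\bibitem{DS} W. Desch and W. Schappacher, Some generation results for perturbed semigroups, in: \emph{Semigroup Theory and Applications}, Dekker, 1989.

\bibitem{DGMT} O. Diekmann, M. Gyllenberg, J.A.J. Metz and H.R. Thieme, On the formulation and analysis of general deterministic structured population models I, \emph{J. Math. Biol.} 36 (1998), 349--388.

\bibitem{DGT} O. Diekmann, M. Gyllenberg and H.R. Thieme, Perturbing semigroups by solving Stieltjes renewal equations, \emph{Differential Integral Equations} 6 (1993), 155--181.

\bibitem{DVL} O. Diekmann and S.M. Verduyn Lunel, Twin semigroups and delay equations, \emph{J. Differential Equations} 286 (2021), 332--410; arXiv:1906.03409.

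\bibitem{DU} J. Diestel and J.J. Uhl, \emph{Vector Measures}, Amer. Math. Soc., 1977.

\bibitem{Hen} W. Hensgen, A simple proof of Singer's representation theorem, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3211--3212.

\bibitem{Jan} S.G. Janssens, A class of abstract delay differential equations in the light of suns and stars, I and II, arXiv:1901.11526 and arXiv:2003.13341.

\bibitem{Kec} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KK} F. K\"uhn and M. Kunze, Feller generators with measurable lower order terms, arXiv:2108.02542.

\bibitem{Kun11} M. Kunze, A Pettis-type integral and applications to transition semigroups, \emph{Czechoslovak Math. J.} 61 (2011), 437--459; arXiv:0901.1771.

\bibitem{Kun13} M. Kunze, Perturbation of strong Feller semigroups and well-posedness of semilinear stochastic equations on Banach spaces, arXiv:1101.2369.

\bibitem{PS} S. Piskarev and S.-Y. Shaw, Multiplicative perturbations of $C_0$-semigroups and some applications to step responses and cumulative outputs, \emph{J. Funct. Anal.} 128 (1995), 315--340.

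\bibitem{VL} S.M. Verduyn Lunel, The twin semigroup approach towards periodic neutral delay equations, in: \emph{Controlling Delayed Dynamics}, Springer, 2023.

\bibitem{Wei} G. Weiss, Regular linear systems with feedback, \emph{Math. Control Signals Systems} 7 (1994), 23--57.

\end{thebibliography}

\end{document}
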